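\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medbreak}
\def\F{\mathcal{F}}
\def\CC{\mathbb{C}}
\def\wt{\widetilde}

\begin{document}

\begin{center}
{\large\bf Asymptotic Expansions for Connected Matchings\\
Avoiding Left and Right Nestings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 3mm \noindent \textbf{Abstract.}
We determine the complete asymptotic expansion of the number of
connected matchings with no left nestings and no right nestings, also
known as connected regular linearized chord diagrams. Zagier found such
an expansion without the connectedness condition. In the connected case
only the first term was known; it was conjectured by Stoimenow and
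established by Hwang, Jin and Schlosser. We express the number as a
linear combination of Fishburn numbers, with an exponentially small
relative error and with a closed formula for the generating function of
the coefficients. The formula extends to any given number of components,
and it shows that the number of components minus one is asymptotically
Poisson.

\section{Introduction}

The subject of this paper is the asymptotic enumeration of matchings
that avoid left and right nestings, according to their number of
connected components. A matching of $[2n]=\{1,2,\ldots,2n\}$ is a
partition into $n$ pairs. We draw a pair $i<j$ as an arc $(i,j)$ above a
line, and call $i$ an opener and $j$ a closer. Two arcs $(i_1,j_1)$ and
$(i_2,j_2)$ cross if $i_1<i_2<j_1<j_2$, and they form a nesting if
$i_1<i_2<j_2<j_1$. The nesting is a left nesting if $i_2=i_1+1$, and a
right nesting if $j_1=j_2+1$. The components of a matching are those of
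the graph on its arcs in which two arcs are adjacent when they cross. A
matching with one component is said to be connected.

Let $\F(n)$ be the set of matchings of $[2n]$ with neither left nestings
nor right nestings. Put $f_n=|\F(n)|$, and let $g_n$ be the number of
connected matchings in $\F(n)$. For $n\geq 1$, these sequences begin with
\begin{align*}
f_n:&\quad 1,\,2,\,5,\,15,\,53,\,217,\,1014,\,5335,\,31240,\,201608,\ldots,\\
g_n:&\quad 1,\,1,\,2,\,5,\,16,\,63,\,293,\,1561,\,9321,\,61436,\ldots.
\end{align*}
Both were introduced by Stoimenow \cite{Sto} in his work on upper bounds
for the number of Vassiliev invariants. The $f_n$ are the Fishburn
numbers. Bousquet-M\'elou, Claesson, Dukes and Kitaev \cite{BCDK} showed
that they also count $(2+2)$-free posets and ascent sequences.

Zagier \cite{Zag} proved that $f_n$ has a complete asymptotic expansion
\begin{equation}\label{zag}
f_n\sim n!\,\alpha^n\sqrt n
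\left(\gamma_0+\frac{\gamma_1}{n}+\frac{\gamma_2}{n^2}+\cdots\right),
\qquad \alpha=\frac{6}{\pi^2},
\end{equation}
where $\gamma_0=12\sqrt3\,\pi^{-5/2}e^{\pi^2/12}$ and all the $\gamma_i$
are effectively computable. For the generating function of $g_n$ he
obtained an implicit equation, but the asymptotic behavior of $g_n$ was
left at the level of numerical evidence. Stoimenow had conjectured that
$g_n/f_n$ tends to $1/e$. This was confirmed by Hwang, Jin and Schlosser
\cite[Theorem 4]{HJS}, who used the saddle-point method to show that
\begin{equation}\label{hjs}
g_n/f_n=e^{-1}\left(1+O(n^{-1})\right).
\end{equation}
To our knowledge, \eqref{hjs} is the best estimate available, and the
problem of finding the analogue of \eqref{zag} for $g_n$ has remained
open. For unrestricted matchings, the corresponding limit is due to Stein
and Everett \cite{SE}, and a generating function for the whole expansion
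was found by Borinsky \cite{Bor}.

We solve this problem with an error that is smaller than every term of
such an expansion. A peak of a matching is an opener immediately followed
by a closer, and a valley is a closer immediately followed by an opener.
Let $\nu_n$ be the total number of valleys of the connected matchings in
$\F(n)$, and set
\[
g(x)=\sum_{n\geq1}g_nx^n,\qquad
\nu(x)=\sum_{n\geq1}\nu_nx^n=x^3+5x^4+\cdots.
\]
Throughout the paper we write $q=1-x$.

\begin{theo}\label{t1}
Define the numbers $a_k$ by
\begin{equation}\label{A0}
\sum_{k\geq0}a_kx^k=\bigl(1-\nu(x)\bigr)
\exp\left(\sum_{i\geq1}\frac{(-g(x))^i}{i\,(1-q^i)}\right).
\end{equation}
Then
\[
g_n=\sum_{k=0}^{\lfloor n/2\rfloor-1}a_kf_{n-k}+O\left(n^52^{-n}f_n\right).
\]
\end{theo}

The $i$-th summand in the exponent is a power series divisible by
$x^{i-1}$, and the first summand has constant term $-1$. Hence
\eqref{A0} is well defined, and each $a_k$ is a rational multiple of
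$1/e$. The series begins with
\begin{equation}\label{first}
\sum_{k\geq0}a_kx^k=\frac1e\left(1-\frac34x-\frac{347}{288}x^2
-\frac{4349}{1152}x^3+\cdots\right).
\end{equation}
Theorem \ref{t1} leads to the desired analogue of \eqref{zag}.

\begin{theo}\label{t2}
There is a complete asymptotic expansion
\[
g_n\sim n!\,\alpha^n\sqrt n
\left(\gamma'_0+\frac{\gamma'_1}{n}+\frac{\gamma'_2}{n^2}+\cdots\right),
\]
in which $\gamma_i'$ is effectively computable from
$\gamma_0,\ldots,\gamma_i$ and $a_0,\ldots,a_i$. In particular,
\begin{equation}\label{ratio}
\frac{g_n}{f_n}=\frac1e\left(1-\frac{\pi^2}{8n}
+\left(\frac{\pi^2}{16}-\frac{347\pi^4}{10368}\right)\frac1{n^2}
+O(n^{-3})\right).
\end{equation}
\end{theo}

Our proof keeps track of the number of components. Denote by $\kappa(M)$
and $p(M)$ the numbers of components and peaks of $M$. For $n\geq1$ and a
complex number $u$, let
\[
c_n(u)=\sum_{M\in\F(n)}u^{\kappa(M)-1},\qquad
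d_n(u)=\sum_{M\in\F(n)}p(M)\,u^{\kappa(M)-1},
\]
so that $c_n(0)=g_n$ and $c_n(1)=f_n$. We set
\[
L=\sum_{n\geq1}c_n(u)x^n,\qquad D=\sum_{n\geq1}d_n(u)x^n,
\]
and
\begin{equation}\label{BU}
B=\frac{(u-1)L}{1+uL},\qquad U=1+\frac{(u-1)D}{(1+L)(1+uL)}.
\end{equation}

\begin{theo}\label{t3}
Define $a_k(u)$ by
\begin{equation}\label{Au}
\sum_{k\geq0}a_k(u)x^k
=U\exp\left(\sum_{i\geq1}\frac{(qB)^i}{i\,(1-q^i)}\right).
\end{equation}
Then, uniformly for $|u|\leq1$,
\[
c_n(u)=\sum_{k=0}^{\lfloor n/2\rfloor-1}a_k(u)f_{n-k}
+O\left(n^52^{-n}f_n\right).
\]
\end{theo}

\begin{theo}\label{t4}
For fixed $j\geq0$, the proportion of matchings in $\F(n)$ with exactly
$j+1$ components equals
\[
\frac{1}{e\,j!}\left(1+\frac{\pi^2(j^2+j-3)}{24n}+O(n^{-2})\right).
\]
\end{theo}

The only asymptotic result that we take from the literature is
\eqref{zag}. Expansions in shifted terms of a rapidly growing sequence go
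back to Bender \cite{Ben}, and Borinsky \cite{Bor} developed a calculus
for them. In our case the implicit equation involves rational functions
whose poles accumulate at $x=0$, and we want an exponentially small
error. We therefore argue directly, by one step of Newton's method
followed by Cauchy's estimate on a circle of radius of order $1/n$.

The rest of the paper is arranged as follows. In Section 2, we encode the
matchings by triangular matrices and compute the binomial moments of the
number of peaks. Section 3 gives an implicit equation for $L$ and
evaluates its derivative. In Section 4, we prove Theorems \ref{t3} and
\ref{t1}. Theorems \ref{t2} and \ref{t4} are deduced in Section 5.

\section{Peaks and triangular matrices}

In this section, we study the generating function
\[
F(x,y)=1+\sum_{n\geq1}\sum_{M\in\F(n)}x^ny^{p(M)}.
\]
We write $F(x)=F(x,1)$. The first step is the known correspondence with
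Fishburn matrices, that is, upper triangular matrices of nonnegative
integers with no zero row and no zero column; see \cite{CL,Fis}. The same
way of recording arcs between intervals was used for partial matchings by
Chen, Fan and Zhao \cite{CFZ}. We include the short proof.

\begin{theo}\label{mat}
There is a bijection between matchings in $\F(n)$ with $m$ peaks and
$m\times m$ Fishburn matrices whose entries sum to $n$.
\end{theo}

\pf A matching with $m$ peaks splits $[2n]$ into maximal runs
$O_1,C_1,\ldots,O_m,C_m$ of openers and closers. Let $t_{ij}$ be the
number of arcs from $O_i$ to $C_j$. Then $(t_{ij})$ is a Fishburn matrix.

There is no left nesting if and only if the partners of the vertices
increase along each run $O_i$. There is no right nesting if and only if
the same holds along each run $C_j$. These conditions force the following
rule. Cut $O_i$ into consecutive pieces of sizes $t_{ii},\ldots,t_{im}$,
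cut $C_j$ into consecutive pieces of sizes $t_{1j},\ldots,t_{jj}$, and
match the two pieces corresponding to $t_{ij}$ in increasing order.
Conversely, this rule turns every Fishburn matrix into a matching that
satisfies both conditions. \qed

For example, the matching $\{(1,3),(2,7),(4,5),(6,8)\}$ has three peaks,
and its matrix has rows $(1,0,1)$, $(0,1,0)$ and $(0,0,1)$.

Let $(b;q)_k=(1-b)(1-bq)\cdots(1-bq^{k-1})$, and set
\[
H(b)=F\left(x,\frac1{1-b}\right)=\sum_{j\geq0}H_jb^j\in\mathbb{Z}[[x,b]].
\]
Then $H_0=F(x)$, and for $j\geq1$ we have
\begin{equation}\label{Hj}
H_j=\sum_{n\geq1}\sum_{M\in\F(n)}\binom{p(M)+j-1}{j}x^n.
\end{equation}
The next formula is also known; see \cite{HJS,Jel,Zag}.

\begin{theo}\label{sum}
We have
\[
H(b)=\sum_{k\geq0}\frac{(q;q)_k}{(bq;q)_k}.
\]
\end{theo}

\pf Put $z_i=q^{-i}-1$. This is the generating function for a nonzero
column with $i$ available cells. By inclusion-exclusion on the zero rows,
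the generating function for $m\times m$ Fishburn matrices by the sum of
entries is
\[
\sum_{S\subseteq[m]}(-1)^{m-|S|}\prod_{j=1}^m z_{|S\cap[j]|}.
\]
Since $z_0=0$, only sets containing $1$ contribute when $m\geq1$. For
$1\leq i\leq|S|$, the indices $j$ with $|S\cap[j]|=i$ consist of one
element of $S$ followed by any number of elements outside $S$. By Theorem
\ref{mat}, it follows that
\[
F(x,y)=\sum_{k\geq0}\prod_{i=1}^k\frac{yz_i}{1+yz_i}.
\]
For $y=1/(1-b)$, the $i$-th factor becomes $(1-q^i)/(1-bq^i)$. \qed

Hwang, Jin and Schlosser \cite[Section 2.1]{HJS} observed that the
generating function of each moment of the dimension of a Fishburn matrix
is linear in $F(x)$ over the rational functions. We need this fact for
binomial moments, where it takes a simple form.

\begin{theo}\label{lin}
For $j\geq0$, we have $H_j=E_jF(x)-R_j$, where $E_j=q^j/(q;q)_j$,
$R_0=0$, $R_1=1/x$, and
\[
R_j=\frac{qR_{j-1}+x}{1-q^j}\qquad(j\geq2).
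\]
\end{theo}

\pf Let $T_k=(q;q)_k/(bq;q)_k$, which is divisible by $x^k$. A direct
calculation gives
\[
\frac{T_k}{1-bq^{k+1}}-T_k=\frac{b}{1-b}\,(T_k-T_{k+1}).
\]
Summing over $k\geq0$ and using Theorem \ref{sum}, we get
\[
\frac{H(bq)}{1-bq}-H(b)=\frac{b}{1-b},
\]
a special case of a functional equation of Fine \cite{Fine}. Multiply by
$1-bq$ and compare the coefficients of $b^j$. We find that
\[
xH_1=qH_0-1,\qquad (1-q^j)H_j=qH_{j-1}-x\quad(j\geq2).
\]
The assertion follows by induction on $j$. \qed

\section{Connected components}

This section gives an implicit equation for $L$. We use the classical
decomposition of a matching at its first component; see Flajolet and Noy
\cite{FN}. In our setting the other components can occur only in the
valleys and at the end. Let
\[
L(x,y)=\sum_{n\geq1}\sum_{M\in\F(n)}u^{\kappa(M)-1}x^ny^{p(M)},
\]
and let $C(x,y)$ be its value at $u=0$. Thus $L=L(x,1)$ and $D=L_y(x,1)$.

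\begin{theo}\label{dec}
We have $L(x,y)=C\bigl(x,\,y+uyL(x,y)\bigr)$.
\end{theo}

\pf Let $M\in\F(n)$, and let $M_0$ be the component containing the vertex
$1$. An arc $(i,j)$ outside $M_0$ crosses no arc of $M_0$. So each arc of
$M_0$ has either both endpoints between $i$ and $j$, or neither. Arcs of
these two kinds do not cross, and the arc at the vertex $1$ is of the
second kind. Since $M_0$ is connected, no vertex of $M_0$ lies between
$i$ and $j$. Hence $M$ is obtained by inserting matchings into the gaps
that follow the vertices of $M_0$.

A nonempty inserted matching begins with an opener and ends with a
closer. If the vertex before it were an opener, we would have a left
nesting. If the vertex after it were a closer, we would have a right
nesting. So it lies in one of the $p(M_0)-1$ valleys of $M_0$, or after
the last vertex.

Insertions in these $p(M_0)$ gaps neither create nor destroy a peak, a
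pair of adjacent openers, or a pair of adjacent closers. Therefore such
insertions produce a matching without left and right nestings if and only
if $M_0$ and all the inserted matchings have none. The numbers of arcs,
peaks and components are additive, so each of the $p(M_0)$ gaps
contributes a factor $1+uL(x,y)$. \qed

For the example in Section 2, the component $M_0$ is
$\{(1,3),(2,7),(6,8)\}$, and the arc $(4,5)$ is inserted in its only
valley.

Now define
\[
\theta(v)=\frac{(u-1)v}{1+uv},\qquad G(v)=1+v-H(\theta(v))\in\CC[[x,v]],
\]
so that $B=\theta(L)$. For $u=0$, the first identity below is Zagier's
equation \cite{Zag} for $g(x)$.

\begin{theo}\label{imp}
We have $G(L)=0$ and $G'(L)=1/U$, where the derivative is taken with
respect to $v$.
\end{theo}

\pf Put $Z=1+uL$ and $Y=Z/(1+L)$. We use two special cases of Theorem
\ref{dec}, namely
\begin{equation}\label{two}
L=C(x,Z),\qquad F(x,y)=1+C\bigl(x,yF(x,y)\bigr).
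\end{equation}
They show that $1+L$ and $F(x,Y)$ both solve the equation $W=1+C(x,YW)$.
The solution in $\CC[[x]]$ is unique, because $C$ is divisible by $x$.
Hence $F(x,Y)=1+L$. Since
\[
H(\theta(v))=F\left(x,\frac{1+uv}{1+v}\right),
\]
this says that $G(L)=0$.

Let $\mu=C_y(x,Z)$. Differentiating Theorem \ref{dec} at $y=1$, and the
second identity of \eqref{two} at $y=Y$, we obtain
\[
D=\mu(Z+uD),\qquad F_y(x,Y)=\frac{\mu(1+L)^2}{1+L-Z\mu}.
\]
As $Z+u-1=u(1+L)$, it follows that
\[
G'(L)=1-\frac{(u-1)F_y(x,Y)}{(1+L)^2}=\frac{(1+L)(1-u\mu)}{1+L-Z\mu}.
\]
Substituting $\mu=D/(Z+uD)$ gives
\[
G'(L)=\frac{(1+L)Z}{(1+L)Z+(u-1)D}=\frac1U,
\]
as required. \qed

\section{The expansion in Fishburn numbers}

In this section, we prove Theorem \ref{t3}. From now on $|u|\leq1$. All
implied constants are absolute, and $K$ denotes an absolute constant
greater than $1$ whose value may change from line to line. By \eqref{zag}
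and Stirling's formula,
\begin{equation}\label{size}
K^{-1}k\left(\frac{\alpha k}{e}\right)^k\leq f_k\leq
Kk\left(\frac{\alpha k}{e}\right)^k\qquad(k\geq1).
\end{equation}
We also have the trivial bounds $|c_k(u)|\leq f_k$ and $|d_k(u)|\leq kf_k$.

The rational functions $E_j$ and $R_j$ have poles of order at most $j$ at
$x=0$. We remove these poles by setting
\[
e_j=x^jE_j,\qquad \rho_j=x^jR_j.
\]

\begin{lem}\label{rat}
For $j\geq1$, the functions $e_j$ and $\rho_j$ are holomorphic on the
disc $|x|\leq1/(2j)$, and on this disc they are bounded by $6^j/j!$ in
absolute value.
\end{lem}

\pf For $1\leq i\leq j$ and $|x|\leq1/(2j)$, we have
\[
|1-q^i-ix|\leq e^{i|x|}-1-i|x|\leq(i|x|)^2\leq i|x|/2.
\]
So $x/(1-q^i)$ is holomorphic and bounded by $2/i$. Since $|q|^j\leq2$,
we get $|e_j|\leq2^{j+1}/j!\leq6^j/j!$. Next, $\rho_1=1$, and for
$j\geq2$,
\[
\rho_j=\frac{x}{1-q^j}\,(q\rho_{j-1}+x^j).
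\]
As $|x|^j\leq1/(j-1)!$, induction gives
$|\rho_j|\leq(4\cdot6^{j-1}+2)/j!\leq6^j/j!$. \qed

Let $\beta=B/x$, which is a power series with constant term $u-1$. The
next lemma is a form of Euler's $q$-exponential identity.

\begin{lem}\label{eul}
For $k\geq0$, we have
\[
a_k(u)=\sum_{j\geq0}[x^k]\,Ue_j\beta^j,
\]
where the sum converges absolutely.
\end{lem}

\pf In $\CC((x))[[t]]$ we have
\[
\sum_{j\geq0}E_jt^j=\exp\left(\sum_{i\geq1}\frac{(qt)^i}{i(1-q^i)}\right),
\]
because both sides have constant term $1$ and satisfy $S(qt)=(1-qt)S(t)$.
Put $t=xs$. The left-hand side becomes $\sum_je_js^j$. In the exponent,
the first summand becomes $s-xs$, and the $i$-th summand is divisible by
$x^{i-1}$. So the coefficient of each power of $x$ is $e^s$ times a
polynomial in $s$, and hence is entire. Modulo $x^{k+1}$, we thus have an
identity between entire functions of $s$ with values in the
finite-dimensional algebra $\CC[x]/(x^{k+1})$. We may substitute
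$s=\beta$ and multiply by $U$. \qed

Let $n$ be sufficiently large, and set
\[
h=\lceil n/2\rceil,\qquad J=\lfloor n/20\rfloor,\qquad
r=\frac{e}{\alpha h}\,n^{-6/n}.
\]
Since $2e/\alpha<9$, we have $1/n\leq r\leq9/n\leq1/(2J)$. Denote by
$\wt F$, $\wt L$ and $\wt D$ the polynomials obtained from $F(x)$, $L$
and $D$ by deleting all terms of degree greater than $h$. Let $B_*$ and
$U_*$ be the rational functions obtained from \eqref{BU} on replacing $L$
and $D$ by $\wt L$ and $\wt D$, and let $\beta_*=B_*/x$. Then
\begin{equation}\label{cong}
U_*\equiv U\pmod{x^{h+1}},\qquad \beta_*\equiv\beta\pmod{x^h}.
\end{equation}

\begin{lem}\label{disc}
The functions $\wt F$, $\wt L$, $U_*$ and $\beta_*$ are holomorphic on
the disc $|x|\leq r$, and they are bounded there by an absolute constant.
\end{lem}

\pf We claim that
\begin{equation}\label{small}
\sum_{k=1}^hkf_kr^k=O(1/n).
\end{equation}
By \eqref{size}, the $k$-th term is at most $Kk^2(k/h)^kn^{-6k/n}$. For
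$k\leq h/2$, we have $(k/h)^k\leq2^{1-k}k/h$, so these terms contribute
$O(1/n)$. For $h/2<k\leq h$, we have
\[
(k/h)^k\leq e^{-(h-k)/2},\qquad
n^{-6k/n}\leq n^{-3}n^{6(h-k)/n}\leq n^{-3}e^{(h-k)/4}.
\]
These terms also contribute $O(1/n)$, and the claim is proved.

It follows that $\wt F-1$, $\wt L$ and $\wt D$ are $O(1/n)$ on the disc.
In particular, the denominators of $U_*$ and $B_*$ stay away from zero.
Since $r\geq1/n$, the estimate \eqref{small} also shows that $\wt L/x$ is
bounded. This completes the proof. \qed

Define
\[
E_*=\sum_{j=0}^Je_j\beta_*^j,\qquad R_*=\sum_{j=0}^J\rho_j\beta_*^j,
\qquad a_k^*=[x^k]\,U_*E_*.
\]
By Lemmas \ref{rat} and \ref{disc}, the functions $E_*$ and $R_*$ are
holomorphic and $O(1)$ on the disc $|x|\leq r$. We next show that little
is lost by stopping at $j=J$.

\begin{lem}\label{tail}
We have
\begin{equation}\label{tail1}
|a_k(u)-a_k^*|\leq K^nn^{k-n/20}\qquad(0\leq k<h)
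\end{equation}
and
\begin{equation}\label{tail2}
\Bigl|[x^n]\,U_*\sum_{j>J}H_jB_*^j\Bigr|\leq K^nn^{n-n/20}.
\end{equation}
\end{lem}

\pf Let $k<h$. By Lemma \ref{eul} and \eqref{cong},
\[
a_k(u)-a_k^*=\sum_{j>J}[x^k]\,U_*e_j\beta_*^j.
\]
Lemmas \ref{rat} and \ref{disc} both apply on the circle
$|x|=1/(2n+2j)$. By Cauchy's estimate, the $j$-th term is at most
\[
\frac{K^j}{j!}\,(2n+2j)^k\leq(2n)^k\,\frac{(Ke)^j}{j!}
\]
in absolute value. The sum over $j>J$ is at most $K^nn^k/J!$, and
$1/J!\leq K^nn^{-n/20}$. This proves \eqref{tail1}.

Since $B_*=x\beta_*$, only the indices $j\leq n$ contribute to
\eqref{tail2}. For $J<j\leq n$, we have
\[
[x^n]\,U_*H_jB_*^j=\sum_{i=1}^{n-j}\bigl([x^i]H_j\bigr)
\bigl([x^{n-j-i}]\,U_*\beta_*^j\bigr).
\]
By \eqref{Hj} and \eqref{size}, the first factor is at most
$2^{i+j}f_i\leq K^nn^i$. By Cauchy's estimate on $|x|=r$, the second is
at most $K^nn^{n-j-i}$ in absolute value. Summing over $i$ and $j$ gives
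\eqref{tail2}. \qed

{\noindent\it Proof of Theorem \ref{t3}.}
The series $L-\wt L$ is divisible by $x^{h+1}$. Expanding $G$ about $L$
and using Theorem \ref{imp}, we get
\[
L-\wt L\equiv-U\,G(\wt L)\pmod{x^{2h+2}}.
\]
In particular, $G(\wt L)$ is divisible by $x^{h+1}$. So, by \eqref{cong},
we may replace $U$ by $U_*$ in this congruence. As $h<n<2h+2$, we obtain
the exact formula
\begin{equation}\label{newton}
c_n(u)=[x^n]\,U_*\bigl(H(B_*)-1-\wt L\bigr).
\end{equation}
By Theorem \ref{lin},
\[
H(B_*)=E_*F(x)-R_*+\sum_{j>J}H_jB_*^j.
\]
Therefore $c_n(u)=S_1+S_2+S_3$, where
\begin{align*}
S_1&=[x^n]\,U_*E_*\bigl(F(x)-\wt F\bigr),\\
S_2&=[x^n]\,U_*\bigl(E_*\wt F-R_*-1-\wt L\bigr),\\
S_3&=[x^n]\,U_*\sum_{j>J}H_jB_*^j.
\end{align*}

Since $n-h=\lfloor n/2\rfloor\leq h$, it follows from \eqref{tail1} and
\eqref{size} that
\[
S_1=\sum_{k=0}^{\lfloor n/2\rfloor-1}a_k^*f_{n-k}
=\sum_{k=0}^{\lfloor n/2\rfloor-1}a_k(u)f_{n-k}+O\bigl(K^nn^{n-n/20}\bigr).
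\]
By \eqref{tail2}, we also have $S_3=O(K^nn^{n-n/20})$. In view of
\eqref{size}, both errors are $O(2^{-n}f_n)$.

It remains to estimate $S_2$. It is the coefficient of $x^n$ in a
function that is holomorphic and $O(1)$ on the disc $|x|\leq r$. Hence
$S_2=O(r^{-n})$. Since $h^n\leq e(n/2)^n$, we find that
\[
r^{-n}=n^6\left(\frac{\alpha h}{e}\right)^n
\leq e\,n^62^{-n}\left(\frac{\alpha n}{e}\right)^n
=O\left(n^52^{-n}f_n\right).
\]
This completes the proof. \qed

{\noindent\it Proof of Theorem \ref{t1}.}
Take $u=0$ in Theorem \ref{t3}. A nonempty matching has one more peak
than it has valleys, so
\[
L=g(x),\qquad D=g(x)+\nu(x),\qquad B=-g(x),\qquad
U=\frac{1-\nu(x)}{1+g(x)}.
\]
Moreover,
\[
\sum_{i\geq1}\frac{(-g(x))^i}{i(1-q^i)}
=\sum_{i\geq1}\frac{(-qg(x))^i}{i(1-q^i)}-\log(1+g(x)).
\]
Hence \eqref{Au} reduces to \eqref{A0}. \qed

For example, the exponent in \eqref{A0} equals
\[
-1-\frac34x-\frac{107}{72}x^2-\frac{275}{72}x^3+\cdots,
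\]
which gives \eqref{first}. For $n=10$, the first term $f_{10}/e$ is about
$74167$, and the sum of the first four terms is about $61775$. The exact
value is $g_{10}=61436$.

\section{Expansions in powers of $1/n$}

In this last section, we derive Theorems \ref{t2} and \ref{t4}. We first
show that the sum in Theorem \ref{t3} may be stopped at any fixed place.

\begin{theo}\label{fix}
For each fixed $m\geq1$, uniformly for $|u|\leq1$,
\[
c_n(u)=\sum_{k=0}^{m-1}a_k(u)f_{n-k}+O_m(f_{n-m}).
\]
\end{theo}

\pf For large $k$, apply the estimates of Section 4 with $n=2k+2$ and
$h=k+1$. Cauchy's estimate gives
\[
a_k^*=O(r^{-k})=O\bigl(k^3(\alpha k/e)^k\bigr),
\]
and the difference in \eqref{tail1} is of smaller order. Each $a_k(u)$ is
bounded on $|u|\leq1$, being $e^{u-1}$ times a polynomial in $u$. Thus
$a_k(u)=O(k^2f_k)$ for all $k\geq1$.

Now let $n$ be large compared with $m$, and put $t_k=k!\,(n-k)!$. By
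\eqref{zag},
\[
\sum_{m\leq k\leq n/2}|a_k(u)|f_{n-k}
=O\Bigl(\alpha^n\sqrt n\sum_{m\leq k\leq n/2}k^{5/2}t_k\Bigr).
\]
The ratio $t_{k+1}/t_k=(k+1)/(n-k)$ is at most $1/2$ for $k\leq n/4$, and
at most $1$ for $k\leq n/2-1$. So the last sum is $O_m(t_m)$, and the
whole expression is $O_m(f_{n-m})$. The error term in Theorem \ref{t3} is
also $O_m(f_{n-m})$. \qed

{\noindent\it Proof of Theorem \ref{t2}.}
By \eqref{zag}, for each fixed $k$ the quotient
$f_{n-k}/(n!\,\alpha^n\sqrt n)$ has an asymptotic expansion in powers of
$1/n$ that starts with $n^{-k}$. Substituting these expansions in Theorem
\ref{fix} with $u=0$ proves the first assertion. We also get from
\eqref{zag} that
\begin{equation}\label{shift}
\frac{f_{n-1}}{f_n}=\frac{\pi^2}{6n}-\frac{\pi^2}{12n^2}+O(n^{-3}),\qquad
\frac{f_{n-2}}{f_n}=\frac{\pi^4}{36n^2}+O(n^{-3}).
\end{equation}
Combining \eqref{shift} and \eqref{first} with the case $m=3$ of Theorem
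\ref{fix}, we obtain \eqref{ratio}. \qed

For instance, $\gamma_0'=\gamma_0/e$ and
$\gamma_1'=(\gamma_1-\pi^2\gamma_0/8)/e$.

\medskip
{\noindent\it Proof of Theorem \ref{t4}.}
Since $L=x+(1+u)x^2+\cdots$ and $D=x+\cdots$, we have
\[
B=(u-1)(x+x^2)+O(x^3),\qquad U=1+(u-1)x+O(x^2).
\]
It follows from \eqref{Au} that
\[
a_0(u)=e^{u-1},\qquad a_1(u)=e^{u-1}\left(u-1+\frac{(u-1)^2}{4}\right).
\]
By Theorem \ref{fix} and \eqref{shift}, uniformly for $|u|\leq1$,
\[
\frac{c_n(u)}{f_n}=a_0(u)+\frac{\pi^2}{6n}\,a_1(u)+O(n^{-2}).
\]
We extract the coefficient of $u^j$ by Cauchy's formula on the unit
circle. As
\[
[u^j]\,a_0(u)=\frac1{e\,j!},\qquad
[u^j]\,a_1(u)=\frac{j^2+j-3}{4e\,j!},
\]
the result follows. \qed

We close with a question. The Newton step \eqref{newton} is exact, so the
whole error of order $n^52^{-n}f_n$ in Theorem \ref{t3} comes from the
single coefficient $S_2$. We have only bounded this coefficient, and we
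do not claim that the power $n^5$ is best possible. Determining the
asymptotic behavior of $S_2$ would give the first exponentially small
correction to the expansion of $g_n$.

\end{document}
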